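\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}

\newcommand{\sumstar}{\sideset{}{^*}\sum}
\newcommand{\sumb}{\sideset{}{^\flat}\sum}
\newcommand{\modd}[1]{\;(\textup{mod}\;#1)}
\newcommand{\tIm}{\operatorname{Im}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\SL}{\mathrm{SL}_2(\mathbb{Z})}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fs}{\mathfrak s}
\newcommand{\E}{\mathcal E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}

\begin{document}
\title{Prime values of $a^2+p^4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
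We give a short proof of the theorem of Heath-Brown and Li on primes
$a^2+p^4$, with their error term. The analytic results assumed are the
large sieve, the Fundamental Lemma of sieve theory, and the
Siegel--Walfisz theorem for $\mathbb Q$ and $\mathbb Q(i)$.
\end{abstract}

\maketitle

\section{Introduction}
Few polynomials with a thin set of values are known to represent
infinitely many primes. The first was $a^2+b^4$, treated by Friedlander
and Iwaniec \cite{FI} soon after the work of Fouvry and Iwaniec
\cite{FouI} on $a^2+p^2$ with $p$ prime. Heath-Brown and Li \cite{HBL}
showed that the two restrictions can be imposed together.

\begin{thm}[Heath-Brown and Li]\label{thm:1}
For every $\epsilon>0$,
\[
\#\{a^2+p^4\le x:\ a>0,\ p\textup{ and }a^2+p^4\textup{ prime}\}
=\nu\frac{4Jx^{3/4}}{\log^2x}
\left(1+O_\epsilon\left(\frac1{(\log x)^{1-\epsilon}}\right)\right).
\]
Here, with $\chi_4$ denoting the non-principal character modulo $4$,
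\[
J=\int_0^1\sqrt{1-t^4}\,dt,\qquad
\nu=\prod_p\left(1-\frac{\chi_4(p)}{p-1}\right).
\]
\end{thm}

Our purpose is to give a simpler proof. In both \cite{FI} and
\cite{HBL} the hardest step is to find cancellation in a sum which is
roughly
\begin{equation}\label{eq:model}
\sum_{z_1,z_2}\beta(z_1)\overline{\beta(z_2)}
\sum_{d\mid\tIm(\bar z_1z_2)}\left(\frac{z_2/z_1}{d}\right),
\end{equation}
where $z_1,z_2$ are Gaussian integers and $\beta$ comes from the sieve.
This takes up Sections 10--26 of \cite{FI}. Heath-Brown and Li quote
three results from those sections: a mean value theorem for
Jacobi-twisted sums in progressions (Proposition 14.1), a bilinear
estimate for the Jacobi--Kubota symbol (Proposition 23.1), and the
equidistribution of the spins of primes (Theorem $2^\psi$). They also
quote the main theorems of \cite{FouI} and \cite{FI2}. The only other
proof known to us is Xiao's extension to general binary quadratic forms
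\cite{Xiao}, which follows the same plan. It reaches the slightly
smaller relative error $\log\log x/\log x$, which we do not pursue.

We need none of these five results. The point is that the sieve can be
arranged so that $\beta$ is always a convolution $\beta_1*\beta_2$,
with factors of lengths $U\le V$ exceeding a fixed power of $x$. We
split \eqref{eq:model} just beyond $d=U$. For smaller $d$, an expansion
in characters factorizes the sum. For larger $d$, we pass to the
complementary divisor and remove $\beta_1$ by Cauchy's inequality. Both
ranges then yield to one elementary fact, Lemma \ref{lem:values}: a
sequence whose length is a power of $x$ can correlate strongly with
only a few characters.

Two smaller changes shorten the rest. The action of $\SL$ bounds the
relevant multiplicities pointwise, so that no dissection into small
regions is required. Also, a preliminary sieve makes every divisor
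function a small power of $\log x$. One convolution identity can then
replace the Buchstab iterations, and no comparison sequence is needed.

\begin{rem}
Much of the framework is borrowed, although we include the proofs.
Section \ref{sec:level} is the method of Fouvry and Iwaniec, as adapted
in \cite[Section 3]{FI}. The use of Cauchy's inequality in Section
\ref{sec:tri}, the passage to complementary divisors, the characters
$\lambda_u$ and Lemma \ref{lem:spin} come from \cite{FI}. Lemma
\ref{lem:BDH} and its role in the proof are due to Heath-Brown and Li.
Lemma \ref{lem:id} is Heath-Brown's identity \cite{HB}, and Lemma
\ref{lem:values} is a crude case of the Hal\'asz--Montgomery large
values method. A small set of exceptional characters is also isolated,
by means of zero density estimates, in Merikoski's work on Gaussian
primes in sparse sets \cite{Mer}.
\end{rem}

We now define the sequence to be sifted. Fix $\epsilon\in(0,1/100)$, let
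$x$ be large, and put $L=\log x$ and $P=x^{1/4}$. Fix a smooth even
function $\eta:\mathbb R\to[0,1]$ which is $0$ on $[-1,1]$ and $1$
outside $[-2,2]$. For $s>0$ let $g(s)=\eta(L^2s)(1-\eta(s))$, so that
$g$ is supported in $[L^{-2},2]$ and equals $1$ on $[2L^{-2},1]$. Set
$f(p^2)=g(p/P)\log p$ for primes $p$, and $f(b)=0$ for all other
integers $b$. For non-zero ideals $\fn$ of $\ZZ[i]$ and real $s$ define
\[
a_\fn=\sum_{(\gamma)=\fn}f(\tIm\gamma),\qquad
X(s)=2\sum_{b^2\le s}f(b)\sqrt{s-b^2}.
\]
We write $\Nm\fn$ for the norm, and use $\Lambda$, $\mu$ and the divisor
functions $\tau=\tau_2$ and $\tau_k$ for ideals as well as for integers.
Theorem \ref{thm:1} will follow from the next statement.

\begin{prop}\label{prop:main}
We have
\[
\sum_{\Nm\fn\le x}a_\fn\Lambda(\fn)=\nu X(x)+O(x^{3/4}L^{-1+8\epsilon}).
\]
\end{prop}

The letters $p$ and $\ell$ are reserved for rational primes. An estimate
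containing an unspecified $A$ is asserted for every fixed $A>0$. Implied
constants may depend on $A$ and $\epsilon$, and are ineffective.

\section{Preparing the sieve}\label{sec:sieve}
We begin by deducing Theorem \ref{thm:1}. The Prime Number Theorem gives
$X(x)=2Jx^{3/4}(1+O(L^{-2}))$. In Proposition \ref{prop:main}, ideals
whose norm is not prime contribute $O(x^{1/2}L^2)$. Hence
\[
\sum_{\substack{a>0,\ p\\ a^2+p^4\le x\text{ prime}}}
g(p/P)\log p\,\log(a^2+p^4)=\nu Jx^{3/4}\big(1+O(L^{-1+8\epsilon})\big).
\]
When $g(p/P)\ne0$ the product of the logarithms is
$\frac14L^2(1+O(L^{-1}\log L))$. Only $O(x^{3/4}L^{-3})$ pairs have
$g(p/P)\ne1$. A prime is a sum of two squares in essentially one way, so
it is represented twice only if $a$ is a square, and there are
$O(x^{1/2})$ such pairs. This gives the theorem, as $\epsilon$ is
arbitrarily small.

The classical results that we assume are as follows.

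\smallskip\noindent\emph{The large sieve} \cite[Chapter 7]{IK}. If every
interval of length $1/D$ contains $O(1)$ of the points
$\alpha_j\in\mathbb R/\ZZ$, then
\[
\sum_j\Big|\sum_{n\le Y}c_ne(n\alpha_j)\Big|^2\ll(D+Y)\sum|c_n|^2.
\]
For primitive Dirichlet characters one has
\[
\sum_{q\le Q}\frac q{\varphi(q)}\sumstar_{\chi\modd q}
\Big|\sum_{n\le Y}c_n\chi(n)\Big|^2\ll(Q^2+Y)\sum|c_n|^2.
\]

\smallskip\noindent\emph{The Fundamental Lemma}
\cite[Theorem 18.11]{Kou}. Let $\rho$ be multiplicative, with
$0\le\rho(\ell)\le\min(2,\ell-1)$. Let $e$ run over squarefree products
of primes below $Z$, and suppose that a finite non-negative sequence
satisfies $\sum_{e\mid n}c_n=X\rho(e)/e+r_e$. Then for $\sigma\ge1$,
\[
\sum_{\ell\mid n\Rightarrow\ell\ge Z}c_n
=\big(1+O(\sigma^{-\sigma/2})\big)X\prod_{\ell<Z}
\Big(1-\frac{\rho(\ell)}\ell\Big)+O\Big(\sum_{e\le Z^\sigma}|r_e|\Big).
\]

\smallskip\noindent\emph{The Siegel--Walfisz theorem.} If $\chi$ is a
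Dirichlet character of modulus at most $(\log Y)^A$, then
$\sum_{p\le Y}\chi(p)\log p=1_{\chi=\chi_0}Y+O(Y(\log Y)^{-A})$. By a
\emph{Hecke character of height at most $R$} we mean a function
\[
\xi(z)=\psi(z)(z/|z|)^k|z|^{i\vartheta},
\]
where $\psi$ is a character of $(\ZZ[i]/m)^\times$, and
$m\in\mathbb N$, $k\in\ZZ$, $\vartheta\in\mathbb R$ satisfy
$m,|k|,|\vartheta|\le R$. If $\xi(i)=1$ then $\xi$ is a function of
ideals, and if also its height is at most $(\log Y)^A$ then
\begin{equation}\label{eq:SW}
\sum_{\Nm\fm\le Y}\mu(\fm)\xi(\fm)\ll Y(\log Y)^{-A}.
\end{equation}
This is the usual consequence of the zero-free region and Siegel's bound
for Hecke $L$-functions; see \cite[Section 16]{FI}. The factor
$|z|^{i\vartheta}$ may be inserted by partial summation.

\smallskip
Call an ideal or a Gaussian integer \emph{primitive} if no rational
prime divides it. The number $a+ip^2$ is primitive unless $p\mid a$, so
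\begin{equation}\label{eq:imprim}
\#\{\gamma\text{ imprimitive}:\ |\gamma|^2\ll x,\ f(\tIm\gamma)\ne0\}
\ll x^{1/2}.
\end{equation}
Since $\sum_bf(b)\ll P$, we also have, for $h\ge1$,
\begin{equation}\label{eq:short}
X(s+h)-X(s)\ll x^{1/4}h^{1/2},\qquad
\sum_{s<\Nm\fn\le s+h}a_\fn\ll x^{1/4}h^{1/2}.
\end{equation}
The following level of distribution is enough for us.

\begin{prop}\label{prop:level}
We have
\[
\sum_{\substack{\Nm\fd\le x^{0.72}\\ \fd\textup{ primitive}}}
\sup_{s\le x}\Big|\sum_{\substack{\Nm\fn\le s\\ \fd\mid\fn}}a_\fn
-\frac{X(s)}{\Nm\fd}\Big|\ll x^{3/4}L^{-A}.
\]
\end{prop}

Put
\[
Z=x^{1/(\epsilon\log L)},\qquad y=x^{0.01}.
\]
An ideal or Gaussian integer is \emph{rough} if its norm has no prime
factor below $Z$, and $\sum^\flat$ denotes a sum over rough ideals. A
rough ideal of norm at most $2x$ has at most $1+\epsilon\log L$ prime
factors, so that
\begin{equation}\label{eq:tau}
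\tau_k(\fn)\le kL^{\epsilon\log k}.
\end{equation}
We regard $1,\mu,\log=\log\Nm(\cdot)$ and $\Lambda$ as functions on the
rough ideals only, and write $\iota$ for the identity of Dirichlet
convolution. Let $\mu_y$ be the restriction of $\mu$ to norms at most
$y$, and set
\[
\Lambda_0=\mu_y*\log,\qquad E=\iota-\mu_y*1=(\mu-\mu_y)*1.
\]

\begin{lem}\label{lem:id}
On rough ideals of norm at most $x$ we have
$\Lambda=\sum_{j=0}^{99}\Lambda_0*E^{*j}$.
\end{lem}
\begin{proof}
Since $\Lambda_0=\Lambda*(\iota-E)$, the sum is
$\Lambda-\Lambda*E^{*100}$. The function $E$ is supported on norms
greater than $y$, and $y^{100}=x$.
\end{proof}

Terms of this identity with a long variable are handled by the next
result.

\begin{prop}\label{prop:linear}
If $(F,c)$ is $(\Lambda_0,\nu)$ or $(E,0)$, then
\[
\sumb_{\Nm\fd\le x^{0.69}}\ \sup_{s\le x}
\Big|\sumb_{\Nm\fk\le s/\Nm\fd}F(\fk)a_{\fd\fk}
-c\frac{X(s)}{\Nm\fd}\Big|\ll x^{3/4}L^{-A}.
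\]
\end{prop}

For the other terms we need two definitions. A function $\beta$ on
$\ZZ[i]$ has \emph{length $Y$} if $\beta\ll1$ and $\beta$ is supported
on rough $z$ with $|z|^2\asymp Y$. It is \emph{balanced} if, for every
$A$,
\[
\widehat\beta(\xi):=\sum_z\beta(z)\xi(z)\ll_AYL^{-A}
\]
for all Hecke characters of height at most $L^A$. A balanced function
remains so after multiplication by a Hecke character of height
$L^{O(1)}$. By Fourier expansion, the same is true for the indicator of
a class modulo $8$ and for a fixed smooth function of $\arg z$.

\begin{prop}\label{prop:tri}
For each $A>0$ there is a $B>0$ with the following property. Suppose
that $U,V\ge x^{0.01}$ and that $N=UV$ lies in
$[x^{0.3},x^{1/2}L^{-B}]$. If $\beta_1,\beta_2$ have lengths $U,V$ and
at least one of them is balanced, then
\[
\sum_{|w|^2\ll x/N}\Big|\sum_{u,v}\beta_1(u)\beta_2(v)
f\big(\tIm(\bar wuv)\big)\Big|\ll x^{3/4}L^{-A}.
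\]
\end{prop}

Sections \ref{sec:level} and \ref{sec:FL} establish Propositions
\ref{prop:level} and \ref{prop:linear}. In Section \ref{sec:red} we
deduce Proposition \ref{prop:main}, assuming Proposition
\ref{prop:tri}, whose proof occupies the remaining sections.

\section{The level of distribution}\label{sec:level}
Primitive ideals $\fd$ of norm $d$ correspond to the roots of
$\kappa^2+1\equiv0\modd d$, in such a way that $a+ib\in\fd$ precisely
when $a\equiv\kappa b\modd d$. From now on $\rho(d)$ is the number of
these roots, so that $\rho(\ell)=1+\chi_4(\ell)$.

Let $D\le d<2D$ and write $\fd=(r+is)$ with $|s|\le r$. As
$-s+ir\in\fd$, we have $\kappa r+s=kd$ for some integer $k$. It follows
that $|\kappa/d-k/r|\le1/d$ and $ks\equiv1\modd r$. Thus $k/r$ is a
reduced fraction with denominator at most $\sqrt{2D}$, and modulo $1$ it
arises from at most three ideals. Any interval of length $1/D$ therefore
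contains $O(1)$ of the points $\kappa/d$. The large sieve and Cauchy's
inequality give
\begin{equation}\label{eq:roots}
\sum_{D\le d<2D}\sum_\kappa\Big|\sum_{n\le Y}c_ne(\kappa n/d)\Big|
\ll D^{1/2}(D+Y)^{1/2}\Big(\sum|c_n|^2\Big)^{1/2}.
\end{equation}

Let $K=L^{2A+2}$. Fix a smooth decreasing $\Omega$ equal to $1$ on
$(-\infty,-1]$ and to $0$ on $[0,\infty)$, and put
$\Omega_j(n)=\Omega(Kn/x-j)$. For $0\le s\le x$ and
$j=\lfloor Ks/x\rfloor$, the indicator of $n\le s$ lies between
$\Omega_j$ and $\Omega_{j+2}$. By \eqref{eq:short}, the integrals of
these two functions against $dX$ are $X(s)+O(x^{3/4}L^{-A-1})$. Since
$a_\fn\ge0$, it suffices to prove for each $0\le j\le K+2$ that
\begin{equation}\label{eq:smooth}
\sum_{d\le x^{0.72}}\sum_\kappa\Big|\sum_bf(b)
\sum_{a\equiv\kappa b\modd d}\Omega_j(a^2+b^2)
-\frac1d\int\Omega_j\,dX\Big|\ll x^{0.746}.
\end{equation}

By Poisson summation the sum over $a$ is
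\[
\frac1d\sum_{h\in\ZZ}e(\kappa hb/d)\int\Omega_j(a^2+b^2)e(-ah/d)\,da.
\]
The term $h=0$ gives the main term. Suppose that $D\le d<2D$. Repeated
integration by parts disposes of $|h|>Dx^{-0.49}$, and by symmetry we
need only consider ranges $H\le h<2H$ with $1\le H\le Dx^{-0.49}$.
Substitute $a=\sigma H/h$, where $|\sigma|\ll x^{1/2}$. The contribution
of such a range to \eqref{eq:smooth} is then
$O(x^{1/2}/D)$ times the supremum over $\sigma$ of the left side of
\eqref{eq:roots}, with
\[
c_n=\sum_{\substack{hb=n\\ H\le h<2H}}\frac Hhf(b)\,
\Omega_j\big((\sigma H/h)^2+b^2\big).
\]
These coefficients are supported on $O(Dx^{-0.24})$ integers
$n\ll Dx^{0.01}$. They are $O(L)$, because $n$ has $O(1)$ prime factors
above $PL^{-2}$. The contribution is therefore
\[
\ll x^{1/2}D^{-1/2}(Dx^{0.01})^{1/2}(Dx^{-0.24})^{1/2}L
=D^{1/2}x^{0.385}L\le x^{0.745}L.
\]
Summing over dyadic $D$ and $H$ proves \eqref{eq:smooth}, and with it
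Proposition \ref{prop:level}.

\section{Use of the Fundamental Lemma}\label{sec:FL}
Write $\Pi=\prod_{\ell<Z}(1-\rho(\ell)/\ell)\ll1/\log Z$. We first show
that
\begin{equation}\label{eq:sifted}
\sumb_{\Nm\fd\le x^{0.7}}\ \sup_{s\le x}
\Big|\sumb_{\substack{\Nm\fn\le s\\ \fd\mid\fn}}a_\fn
-\frac{\Pi X(s)}{\Nm\fd}\Big|\ll x^{3/4}L^{-A}.
\end{equation}
Imprimitive $\fd$ are negligible, by \eqref{eq:imprim} and because the
sum of their reciprocal norms is $O(L/Z)$. For primitive $\fd$ we sift
the norms $a^2+p^4$ of the multiples of $\fd$. If $e$ is a squarefree
product of primes below $Z$, then $p\nmid e$. Hence $e\mid a^2+p^4$ if
and only if one of the $\rho(e)$ primitive ideals $\fe$ of norm $e$
divides $a+ip^2$, and this $\fe$ is unique. The products $\fd\fe$ are
primitive and distinct. So \eqref{eq:sifted} follows from Proposition
\ref{prop:level} and the Fundamental Lemma with $Z^\sigma=x^{0.02}$.
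Indeed $\sigma=0.02\epsilon\log L$, which makes
$\sigma^{-\sigma/2}\ll L^{-A}$.

\begin{lem}\label{lem:mu}
For $Y\ge y$, the bound \eqref{eq:SW} remains true when the sum is
restricted to rough ideals.
\end{lem}
\begin{proof}
The restricted sum is
$\sum_\fs\xi(\fs)\sum_{\Nm\fm\le Y/\Nm\fs}\mu(\fm)\xi(\fm)$, where $\fm$
is unrestricted and $\Nm\fs$ has all its prime factors below $Z$. For
$\Nm\fs\le Y^{1/2}$ we apply \eqref{eq:SW}. If $\delta=C/\log Z$ with
$C$ fixed, the remaining terms contribute
\[
\ll Y\sum_{\Nm\fs>Y^{1/2}}\frac1{\Nm\fs}
\le Y^{1-\delta/2}\prod_{\ell<Z}(1-\ell^{\delta-1})^{-2}
\ll_CY^{1-\delta/2}L^2.
\]
Since $\log Y/\log Z\ge0.01\epsilon\log\log Y$, it is enough to take $C$
large.
\end{proof}

The Dirichlet series
\[
\mathcal D(s)=\sumb_\fm\frac{\mu(\fm)}{(\Nm\fm)^s}
=\prod_{\ell\ge Z}(1-\ell^{-s})(1-\chi_4(\ell)\ell^{-s})
\]
has $\mathcal D(1)=0$, and the Prime Number Theorem modulo $4$ shows
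that
\[
\Pi\,\mathcal D'(1)=\prod_{\ell<Z}\Big(1-\frac{\chi_4(\ell)}{\ell-1}\Big)
\prod_{\ell\ge Z}\Big(1-\frac{\chi_4(\ell)}\ell\Big)=\nu+O(L^{-A}).
\]
By Lemma \ref{lem:mu} and partial summation, the series for
$\mathcal D(1)$ and $\mathcal D'(1)$ converge, with tails $O(L^{-A})$
beyond any $Y\ge y$. For such $Y$ we therefore have
\begin{equation}\label{eq:musums}
\sumb_{\Nm\fm\le Y}\frac{\mu(\fm)}{\Nm\fm}\ll L^{-A},\qquad
-\Pi\sumb_{\Nm\fm\le Y}\frac{\mu(\fm)\log\Nm\fm}{\Nm\fm}=\nu+O(L^{-A}).
\end{equation}

To prove Proposition \ref{prop:linear}, expand
$\Lambda_0=\mu_y*\log$ and apply \eqref{eq:sifted} to the moduli
$\fd\fm$. By \eqref{eq:tau} each modulus occurs $O(L)$ times. After
partial summation, the sum over $\fk$ is replaced with an acceptable
total error by
\[
\frac\Pi{\Nm\fd}\sumb_{\Nm\fm\le y}\frac{\mu(\fm)}{\Nm\fm}
\int_1^s\Big(\log\frac n{\Nm\fd}-\log\Nm\fm\Big)dX(n).
\]
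By \eqref{eq:musums} this is $(\nu X(s)+O(x^{3/4}L^{-A}))/\Nm\fd$. For
$E=\iota-\mu_y*1$, the term $\iota$ contributes nothing, since
$a_\fd=0$ when $\Nm\fd<xL^{-8}$. The other term is treated as before,
using only the first part of \eqref{eq:musums}.

\section{Reduction of Proposition \ref{prop:main} to the trilinear
bound}\label{sec:red}
If $a_\fn\ne0$ and $\Nm\fn$ is prime then $\fn$ is rough. By Lemma
\ref{lem:id}, the sum in Proposition \ref{prop:main} is therefore
\begin{equation}\label{eq:expanded}
\sum_{j=0}^{99}\ \sumb_{\Nm(\fn_0\cdots\fn_j)\le x}
\Lambda_0(\fn_0)E(\fn_1)\cdots E(\fn_j)\,a_{\fn_0\cdots\fn_j}
+O(x^{1/2}L^2).
\end{equation}
For rough $\fn$ of norm at most $2x$, \eqref{eq:tau} gives
\begin{equation}\label{eq:weight}
\sum_{j=0}^{99}\big(|\Lambda_0|*|E|^{*j}\big)(\fn)
\ll L\tau_{200}(\fn)\ll L^{1+6\epsilon}.
\end{equation}

Let $T=x^{0.31}$. The main term comes from $\Nm\fn_0>T$. Put
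$\alpha=\sum_{j=0}^{99}E^{*j}$. By Proposition \ref{prop:linear} these
terms contribute
\[
\nu\sumb_{\Nm\fd\le x/T}\frac{\alpha(\fd)}{\Nm\fd}
\big(X(x)-X(T\,\Nm\fd)\big)+O(x^{3/4}L^{-A}).
\]
Now $\alpha-\iota$ is the convolution of $\mu-\mu_y$ with a function of
size $O(L)$. By \eqref{eq:musums}, every partial sum of
$\alpha(\fd)/\Nm\fd$ in this range is $1+O(L^{-A})$. As $X$ is
increasing and $X(T)=0$, partial summation gives
$\nu X(x)+O(x^{3/4}L^{-A})$.

Divide the other terms into $O(L^{100})$ boxes $N_i/2<\Nm\fn_i\le N_i$,
where each $N_i/T$ is an integral power of $2$. If $N_i>T$ for some
$i\ge1$, Proposition \ref{prop:linear} with $\fk=\fn_i$ shows that the
box contributes $O(x^{3/4}L^{-A})$.

We may thus suppose that $1\le N_i\le T$ for all $i$, and that
$Y=\prod N_i$ satisfies $xL^{-8}\le Y\ll x$. The first partial product
of the $N_i$ to reach $Y^{1/3}$ is at most $Y^{2/3}$. Taking it or its
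complement, we obtain a subproduct $N$ with
\[
x^{0.33}\le Y^{1/3}\le N\le Y^{1/2}\ll x^{1/2}.
\]
Among the factors of $N$, the first partial product $U$ to reach
$x^{0.01}$ is at most $x^{0.32}$. Hence $N=UV$ with $U,V\ge x^{0.01}$.
Let $B$ correspond to $A=200$ in Proposition \ref{prop:tri}.

In a box with $N>x^{1/2}L^{-B}$, the product $\fn_0\cdots\fn_j$ has a
divisor $\fd$ with norm in $I=[x^{1/2}L^{-B-1},x^{1/2}L]$. A dyadic part
of $I$ contains a proportion $O(1/\log Z)$ of integers free of primes
below $Z$, and each such integer $d$ is the norm of at most
$\tau(d)\le L^\epsilon$ ideals. By \eqref{eq:weight} and
\eqref{eq:sifted}, all these boxes together contribute
\[
\ll L^{1+6\epsilon}x^{3/4}\Big(\Pi\sumb_{\Nm\fd\in I}\frac1{\Nm\fd}
+L^{-2}\Big)
\ll x^{3/4}\frac{L^{1+7\epsilon}\log L}{(\log Z)^2}
\ll x^{3/4}L^{-1+8\epsilon}.
\]

In the remaining boxes we replace the condition $\Nm\fn\le x$ by a
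weight $\Omega(\Nm\fn)$. We take $\Omega(n)$ to be $1$ on $[1,x]$ and
supported in $[1/2,x+xL^{-6}]$, with $k$-th derivative $O_k(L^{6k})$ in
the variable $\log n$. By \eqref{eq:short} and \eqref{eq:weight} the
total error is $O(x^{3/4}L^{-1})$. Fourier inversion gives
\[
\Omega(n)=\int_{|\vartheta|\le L^7}\widetilde\Omega(\vartheta)
n^{i\vartheta}\,d\vartheta+O(L^{-A}),\qquad\widetilde\Omega\ll L,
\]
which separates the variables. Let $(u)$ and $(v)$ be the products of
the ideals belonging to $U$ and to $V$, and let $(\bar w)$ be the
product of the rest. On summing over generators and dividing each of the
three coefficients by $L^2$, we reach the sum in Proposition
\ref{prop:tri}.

It remains to check that one of $\beta_1,\beta_2$ is balanced. Take one
which does not involve $\fn_0$. Its sum against $\xi$ vanishes unless
$\xi(i)=1$. In that case it is a multiple of a product of sums
\[
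\sumb_{N_i/2<\Nm\fn_i\le N_i}E(\fn_i)\xi(\fn_i)(\Nm\fn_i)^{i\vartheta}.
\]
Each of these is $O(N_iL^{-A})$, as one sees by writing
$E=(\mu-\mu_y)*1$ and applying Lemma \ref{lem:mu} to the first factor.
Hence the remaining boxes contribute $O(x^{3/4}L^{100+8+6-200})$, and
Proposition \ref{prop:main} follows.

\section{The trilinear form over Gaussian integers}\label{sec:tri}
We identify $\ZZ[i]$ with $\ZZ^2$, so that
$\Delta=\Delta(z_1,z_2)=\tIm(\bar z_1z_2)$ is the determinant of the
pair $z_1,z_2$. We write $q=|\Delta|$.

\begin{lem}\label{lem:det}
Let $1\le Y\le x$ and consider pairs with $|z_1|^2,|z_2|^2\asymp Y$.
Each value of $\Delta$, including $0$, occurs $O(YL)$ times. The sum of
$\tau(q)^3$ over any set of $O(\delta Y^2)$ pairs with $q\ne0$ is
$O(\delta^{1/2}Y^2L^{32})$.
\end{lem}
\begin{proof}
There are $O(Y/k^2)$ choices of $z_1$ whose coordinates have highest
common factor $k$. Then $z_2$ lies on a line whose lattice points are
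$|z_1|/k$ apart, which leaves $O(k)$ choices. This proves the first
claim. The second follows by Cauchy's inequality, since
$\sum_{q\ll Y}\tau(q)^6\ll YL^{63}$.
\end{proof}

\begin{lem}\label{lem:SL}
If $z_1,z_2$ are primitive and $\Delta\ne0$, there is a unique rational
class $t$ modulo $q$ with $z_2\equiv tz_1\modd q$, and $(t,q)=1$. Two
such pairs have the same $\Delta$ and $t$ if and only if an element of
$\SL$ carries one to the other.
\end{lem}
\begin{proof}
Choose $z'$ with $\Delta(z_1,z')=1$. Then $z_2=tz_1+\Delta z'$ for an
integer $t$. It is unique modulo $q$ because $z_1$ is primitive, and
coprime to $q$ because $z_2$ is. Adding multiples of $z_1$ to $z'$, we
may make $t$ any chosen member of its class. Two pairs with the same
$\Delta$ and $t$ are then related by the map taking one basis $z_1,z'$
to the other. The converse is clear.
\end{proof}

We shall combine this with Cramer's rule. If a linear map of
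$\mathbb R^2$ takes $y_1,y_2$ to $y_1',y_2'$, where
$|y_j|,|y_j'|\ll R_j$, then its entries are
\begin{equation}\label{eq:cramer}
O\big(R_1R_2/|\Delta(y_1,y_2)|\big).
\end{equation}
We also need a form of \cite[Corollary 1]{HBL}, which is proved in
Section \ref{sec:chars}.

\begin{lem}\label{lem:BDH}
For $0\le Y_1,Y_2\le2P$ and $(\omega,q)=1$ let
\[
\E(Y_1,Y_2;q,\omega)=
\sum_{\substack{p_1\le Y_1,\ p_2\le Y_2,\ (p_1p_2,q)=1\\
p_2\equiv\omega p_1\modd q}}\log p_1\log p_2-\frac{Y_1Y_2}{\varphi(q)}.
\]
If $Q\le P^2L^{-A-5}$ then
\[
\sum_{q\le Q}\ \sumstar_{\omega\modd q}|\E(Y_1,Y_2;q,\omega)|^2
\ll P^4L^{-A}.
\]
\end{lem}

We now start on Proposition \ref{prop:tri}. Using a fixed smooth
partition of unity on the circle, we may assume that
\begin{equation}\label{eq:local}
\begin{gathered}
\text{each of $\beta_1,\beta_2$ is supported in one class modulo $8$}\\
\text{and in one sector of angle less than $\pi/4$.}
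\end{gathered}
\end{equation}
Put $\beta(z)=\sum_{uv=z}\beta_1(u)\beta_2(v)$, which is $O(L)$ by
\eqref{eq:tau}. By \eqref{eq:imprim}, imprimitive $z$ contribute
$O(x^{1/2+o(1)})$, so we may replace $\beta$ by its restriction
$\beta^*$ to primitive $z$. Let $M=x/N$, and let $\Phi\ge0$ be a smooth
compactly supported function equal to $1$ on a large fixed disc. By
Cauchy's inequality it suffices to prove that
\begin{equation}\label{eq:goal}
\sum_{z_1,z_2}\beta^*(z_1)\overline{\beta^*(z_2)}
\sum_w\Phi(w/\sqrt M)f(b_1)f(b_2)\ll x^{1/2}NL^{-2A},
\end{equation}
where $b_j=\Delta(w,z_j)$. Only terms with $b_j=p_j^2$ are present.

If $\Delta=0$ then $z_1=z_2$ by \eqref{eq:local}. These terms give
$O(x^{3/4+o(1)})$ by the divisor bound, which is acceptable. Otherwise
\begin{equation}\label{eq:w}
w=(b_2z_1-b_1z_2)/\Delta,
\end{equation}
and this is a Gaussian integer exactly when $b_2\equiv tb_1\modd q$.
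If $(p_1p_2,q)>1$, the congruence forces $p_1=p_2$ to be one of the
$O(1)$ prime factors of $q$ above $PL^{-2}$. Such terms contribute
$O(N^2L^4)$, which is acceptable for $B\ge2A+4$. We assume from now on
that $(p_1p_2,q)=1$.

Next we discard small determinants. The values $\Delta,p_1,p_2$
determine $t$. By Lemma \ref{lem:SL} and \eqref{eq:w}, any two triples
$(w,z_1,z_2)$ with these values are related by an element of $\SL$.
Applying \eqref{eq:cramer} to $w,z_1$ shows that its entries are
$O(\sqrt{MN}/b_1)=O(L^4)$. So there are $O(L^{16})$ triples, and each
value of $\Delta$ contributes $O(x^{1/2}L^{18})$ in absolute value. With
$K=L^{2A+18}$, we may therefore insert the factor $\eta(K\Delta/N)$ in
\eqref{eq:goal}.

Now $q\ge N/K$. By Lemma \ref{lem:SL} and \eqref{eq:cramer}, each
$(\Delta,t)$ arises from $O(K^4)$ pairs $z_1,z_2$. The sum over $w$ has
become
\[
\sum_{\omega^2\equiv t\modd q}\
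\sum_{\substack{p_2\equiv\omega p_1\modd q\\ (p_1p_2,q)=1}}
G(p_1/P,p_2/P)\log p_1\log p_2,
\]
where
\[
G(s_1,s_2)=g(s_1)g(s_2)\,
\Phi\big(\sqrt N(s_2^2z_1-s_1^2z_2)/\Delta\big).
\]
By partial summation the inner sum equals
\[
\frac1{\varphi(q)}\iint G
+\iint\E(Ps_1,Ps_2;q,\omega)\,\partial_1\partial_2G\,ds_1ds_2,
\]
the integrals being over $[0,2]^2$. Since
$\partial_1\partial_2G\ll K^2$, the second term contributes
\[
\ll L^2K^6\max_{Y_1,Y_2}\sum_{q\ll N}\ \sumstar_{\omega\modd q}|\E|
\ll L^2K^6N\max_{Y_1,Y_2}
\Big(\sum_{q\ll N}\ \sumstar_{\omega\modd q}|\E|^2\Big)^{1/2}
\]
to \eqref{eq:goal}. By Lemma \ref{lem:BDH} this is acceptable when $B$
is large enough in terms of $A$.

To describe the first term, let $J_d(t)$ be the Jacobi symbol of $t$
modulo the odd part of $d$. It is completely multiplicative in $d$. By
\eqref{eq:local} we have $8\mid q$ and $t\equiv1\modd8$, so the number
of roots $\omega$ is
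\[
4\prod_{\ell\mid q,\ \ell>2}(1+J_\ell(t))
=2\sum_{d\mid q}\mu^2(d)J_d(t).
\]
The first term thus contributes $2x^{1/2}N^{-1}\Q$, where
\begin{equation}\label{eq:Q}
\Q=\sum_{z_1\ne z_2}\beta^*(z_1)\overline{\beta^*(z_2)}\,W(z_1,z_2)\,
\frac q{\varphi(q)}\sum_{d\mid q}\mu^2(d)J_d(t)
\end{equation}
and $W=\eta(K\Delta/N)(N/q)\iint G$. We may multiply $W$ by a smooth
cutoff to the region $|z_1|^2,|z_2|^2\asymp N$. Its derivatives of order
$j$ in the variables $\log|z_1|,\log|z_2|,\arg z_1,\arg z_2$ are then
$O_j(K^{2j+1})$. Proposition \ref{prop:tri} is now a consequence of the
following result.

\begin{prop}\label{prop:Q}
Let $U,V\ge x^{0.01}$ and $N=UV\le x^{1/2}$. Suppose that
$\beta_1,\beta_2$ have lengths $U,V$, that they satisfy
\eqref{eq:local}, and that one of them is balanced. Fix $C>0$. Let $W$
be smooth and supported where $|z_1|^2,|z_2|^2\asymp N$ and
$q\ge NL^{-C}$, with derivatives of each order $j\ge0$ in the above
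variables $O_j(L^{C(j+1)})$. Then $\Q\ll N^2L^{-A}$ for every $A$.
\end{prop}

\section{Proof of Proposition \ref{prop:Q}: first steps}
We begin with a version of \cite[Lemma 17.1]{FI}.

\begin{lem}\label{lem:spin}
Let $\mathcal Z$ be a finite set of primitive Gaussian integers, lying
in one class modulo $8$ and in a sector of angle less than $\pi/2$.
There are signs $[z]=\pm1$ such that $J_q(t)=[z_1][z_2]$ for all
distinct $z_1,z_2\in\mathcal Z$.
\end{lem}
\begin{proof}
The action of $\SL$ preserves $q$, $t$ and congruences modulo $8$. Write
$z=r+is$. Multiplying by a power of $i$, we may assume that $s>0$
throughout $\mathcal Z$. After a shear $r\mapsto r+ks$ we may also
assume that $r$ is positive and odd. Define $[z]=(\frac sr)$.

Consider one pair, ordered so that $q=r_1s_2-r_2s_1$. A further shear
$r\mapsto r+8ks$ with $k\ge0$ does not change $[z]$, and allows us to
assume that $(r_1,q)=1$. Then $(r_1,r_2)=1$ and
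$r_2\equiv tr_1\modd q$. Since $r_1r_2\equiv1\modd8$, quadratic
reciprocity gives
\[
J_q(t)=J_q(r_1r_2)=\Big(\frac q{r_1r_2}\Big)
=\Big(\frac{-r_2s_1}{r_1}\Big)\Big(\frac{r_1s_2}{r_2}\Big)
=\Big(\frac{s_1}{r_1}\Big)\Big(\frac{s_2}{r_2}\Big),
\]
where the last step uses $r_1\equiv r_2\modd4$.
\end{proof}

Let $\U$ and $\V$ be the sets of primitive elements in the supports of
$\beta_1$ and $\beta_2$. We apply the lemma to the primitive products
$uv$ with $u\in\U$ and $v\in\V$, and put $[z]=0$ for all other $z$.

By symmetry we may assume that $U\le V$. Let $H$ be an arbitrary fixed
positive power of $L$, and set
\[
D=UH^3.
\]
We shall show that $\Q\ll N^2L^{O(1)}H^{-1/2}$. Here and below the
exponent in $L^{O(1)}$ depends only on $C$, so this will prove the
proposition.

In \eqref{eq:Q}, split the sum over $d$ by means of the weight
$\eta(d/D)$, and replace $d$ by $q/d$ in the part where $d$ is large. We
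have $J_{q/d}(t)=[z_1][z_2]J_d(t)$ and
$\mu^2(q/d)=\sum_{dk^2\mid q}\mu(k)$. Hence
\begin{multline*}
\frac q{\varphi(q)}\sum_{d\mid q}\mu^2(d)J_d(t)
=\sum_{e\mid q}\frac{\mu^2(e)}{\varphi(e)}\Big\{
\sum_{d\mid q}\mu^2(d)\Big(1-\eta\Big(\frac dD\Big)\Big)J_d(t)\\
+[z_1][z_2]\sum_{dk^2\mid q}\mu(k)\,\eta\Big(\frac q{dD}\Big)J_d(t)\Big\}.
\end{multline*}
Write $\Q=\Q_1+\Q_2$ accordingly. In $\Q_1$ we have $d\le2D$, and in
$\Q_2$ we have $d\ll N/D$. The divisibility conditions say that
$m\mid q$, where $m=\operatorname{lcm}(e,d)$ in $\Q_1$ and
$m=\operatorname{lcm}(e,dk^2)$ in $\Q_2$.

A pair $z_1,z_2$ occurs in at most $\tau(q)^3$ terms of either sum. By
Lemma \ref{lem:det}, each of the following changes therefore costs
$O(N^2L^{O(1)}H^{-1/2})$.
\begin{enumerate}
\item Delete the terms with $e>H$. These have $1/\varphi(e)\ll L/H$.
\item Delete the terms with $k>H$. Only $O(N/H)$ values of $q$, and so
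$O(N^2L/H)$ pairs, are affected.
\item Delete the terms in which $z_1z_2$ is not coprime to $m$. As
$z_2\equiv tz_1\modd m$, the rough numbers $z_1,z_2$ then share a prime
factor, and there are $O(N^2/Z)$ such pairs.
\item In $\Q_1$, replace $\beta^*$ by $\beta$, reading $t$ as $z_2/z_1$
modulo $m$. There are $O(N/Z)$ imprimitive rough $z$, so again
$O(N^2/Z)$ pairs are affected.
\end{enumerate}
For the last step, note that when $z_1,z_2$ are coprime to $m$, the
class $z_2/z_1=\bar z_1z_2/|z_1|^2$ is rational modulo $m$ if and only
if $m\mid\Delta$.

For $d\mid m$, let $\Psi(m,d)$ be the set of characters of
$(\ZZ[i]/m)^\times$ whose restriction to $(\ZZ/m)^\times$ is $J_d$. By
orthogonality,
\begin{equation}\label{eq:form}
\sum_{\substack{(z_1z_2,m)=1\\ m\mid\Delta}}
\gamma_1(z_1)\overline{\gamma_2(z_2)}J_d(z_2/z_1)
=\frac1{\#\Psi(m,d)}\sum_{\psi\in\Psi(m,d)}
\widehat{\gamma_1}(\psi)\overline{\widehat{\gamma_2}(\psi)}.
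\end{equation}
This is a positive semi-definite Hermitian form. We denote its value at
$\gamma_1=\gamma_2=\gamma$ by $\|\gamma\|_{m,d}^2$.

It remains to separate $z_1$ from $z_2$ in the weights $W$ and
$W\eta(q/dD)$. Their derivatives of order $j$ are $O_j(L^{O(j+1)})$,
uniformly in $d$. Expand them in Fourier series in
$\log|z_1|,\log|z_2|,\arg z_1,\arg z_2$, with fixed periods. On the
region in question each weight takes the form
\[
\sum_{\xi_1,\xi_2}c(\xi_1,\xi_2)\xi_1(z_1)\overline{\xi_2(z_2)}
+O(H^{-1}),\qquad c(\xi_1,\xi_2)\ll L^{O(1)}.
\]
Here the $\xi_j$ run over a set, independent of $d$, of $L^{O(1)}$ Hecke
characters of modulus $1$ and height $L^{O(1)}$. We use this expansion
for $\Delta=0$ as well, where the weights vanish. The error contributes
$O(N^2L^{O(1)}H^{-1})$ for $\Delta\ne0$, by Lemma \ref{lem:det}. For
$\Delta=0$ it contributes $O(NL^3H(D+N/D))$, which is smaller.

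Now apply the Cauchy--Schwarz inequality to the form \eqref{eq:form},
and absorb $\xi_1$ or $\xi_2$ into $\beta_1$ and $\beta_2$. This
preserves all our hypotheses. We are left to prove, for each $e,k\le H$,
that
\begin{align}
\sum_{d\le2D}\mu^2(d)\,\|\beta\|_{m,d}^2&\ll N^2L^{O(1)}H^{-3}
&&(m=\operatorname{lcm}(e,d)),\label{eq:small}\\
\sum_{d\ll N/D}\|\beta'\|_{m,d}^2&\ll N^2L^{O(1)}H^{-3}
&&(m=\operatorname{lcm}(e,dk^2)),\label{eq:large}
\end{align}
where $\beta'(z)=\beta(z)[z]$.

\section{Proof of Proposition \ref{prop:Q}: small and large divisors}
Two residue class characters $\psi,\psi'$ of $\ZZ[i]$ are
\emph{equivalent} if $\psi\overline{\psi'}$ is principal modulo the
product of their moduli. Both of our estimates rest on the next lemma,
which is proved in Section \ref{sec:chars}.

\begin{lem}\label{lem:values}
Let $\gamma$ have length $Y\in[x^{0.01},x]$, and let $R\ge1$. The
characters $\psi$ whose modulus has norm at most $x$, and for which
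$|\widehat\gamma(\psi)|>Y/R$, fall into $O(R^{1200}L^{O(1)})$
equivalence classes.
\end{lem}

\subsection{Small divisors}
We prove \eqref{eq:small}, using the factorization
$\widehat\beta=\widehat{\beta_1}\widehat{\beta_2}$. Call $d$ \emph{good}
if $|\widehat{\beta_1}(\psi)|\le UH^{-3}$ for every $\psi\in\Psi(m,d)$.
For good $d$, the two sides of \eqref{eq:form} show in turn that
\[
\|\beta\|_{m,d}^2\le U^2H^{-6}\|\beta_2\|_{m,d}^2
\ll U^2H^{-6}\,\#\{(v_1,v_2):\ |v_j|^2\asymp V,\ d\mid\Delta(v_1,v_2)\}.
\]
By Lemma \ref{lem:det}, the sum of this over $d\le2D$ is
$O(U^2H^{-6}(V^2L^{32}+DVL))$. That is enough, since $D\le VH^3$.

Characters attached to squarefree $d$ with different odd parts are
inequivalent, because their restrictions to $\ZZ$ are. Moreover
$m\le2UH^4\le x^{1/2}$. By Lemma \ref{lem:values}, at most
$O(H^{3600}L^{O(1)})$ squarefree $d$ fail to be good. It is therefore
enough to show that each single $d$ satisfies
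\[
\|\beta\|_{m,d}^2\ll N^2L^3H^{-3603}.
\]
For $d>H^{3603}$ this follows from the trivial bound $O(NL^3(1+N/d))$
supplied by Lemma \ref{lem:det}. For smaller $d$ the modulus $m$ is at
most a fixed power of $L$, and the bound follows from \eqref{eq:form}
because one of $\beta_1,\beta_2$ is balanced.

\subsection{Large divisors}
We prove \eqref{eq:large}. Cauchy's inequality gives
\[
|\widehat{\beta'}(\psi)|^2\ll
U\sum_{u\in\U}\Big|\sum_{v\in\V}\beta_2(v)[uv]\psi(v)\Big|^2.
\]
Averaging over $\psi$ and using \eqref{eq:form}, we find that
\[
\|\beta'\|_{m,d}^2\ll
U\sum_{\substack{v_1,v_2\in\V\\ d\mid\Delta(v_1,v_2)}}|S(v_1,v_2)|,
\qquad S(v_1,v_2)=\sum_{u\in\U}[uv_1][uv_2].
\]
Now sum over $d\ll N/D$. The terms $v_1=v_2$ contribute
$O(U^2VN/D)=O(N^2H^{-3})$. Any other pair has $\Delta\ne0$ and occurs at
most $\tau(|\Delta|)$ times. By Cauchy's inequality and Lemma
\ref{lem:det}, it suffices to show that
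\begin{equation}\label{eq:S}
\sum_{\substack{v_1,v_2\in\V\\ v_1\ne v_2}}|S(v_1,v_2)|^2\ll N^2H^{-6}.
\end{equation}

For $u\in\U$ we have $\ZZ[i]/\bar u\cong\ZZ/|u|^2$. Under this
isomorphism $J_{|u|^2}$ becomes a real character $\lambda_u$ modulo
$\bar u$. Let $q$ and $t$ now refer to a pair $v_1\ne v_2$ in $\V$. We
claim that
\begin{equation}\label{eq:twist}
[uv_1][uv_2]=J_q(t)\lambda_u(v_1)\lambda_u(v_2).
\end{equation}
The product $uv_j$ is primitive exactly when $v_j$ is coprime to
$\bar u$, so the two sides vanish together. If they do not vanish, the
pair $uv_1,uv_2$ has determinant $\pm|u|^2q$, and its class $t'$
satisfies $v_2\equiv t'v_1\modd{\bar uq}$. Thus $J_q(t')=J_q(t)$ and
$J_{|u|^2}(t')=\lambda_u(v_1)\lambda_u(v_2)$, and \eqref{eq:twist}
follows from Lemma \ref{lem:spin}.

As $J_q(t)$ does not depend on $u$, the left side of \eqref{eq:S} is at
most
\[
\sum_{v_1,v_2\in\V}\Big|\sum_{u\in\U}\lambda_u(v_1)\lambda_u(v_2)\Big|^2
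=\sum_{u,u'\in\U}\Big|\sum_{v\in\V}\lambda_u(v)\lambda_{u'}(v)\Big|^2.
\]
Fix $u$. The character $\lambda_{u'}$ is the product, with multiplicity,
of the quadratic characters modulo the prime factors of $\overline{u'}$.
So the equivalence class of $\lambda_u\lambda_{u'}$ determines the
squarefree part of the ideal $(u')$, and each class arises from
$O(U^{1/2})$ values of $u'$. The moduli have norm $O(U^2)=O(x^{1/2})$.
Lemma \ref{lem:values}, applied to the indicator of $\V$ with $R=H^3$,
now bounds the sum by
\[
O\big(U^2V^2H^{-6}+U^{3/2}V^2H^{3600}L^{O(1)}\big).
\]
Since $U\ge x^{0.01}$, this proves \eqref{eq:S}, and Proposition
\ref{prop:Q} follows.

\section{Two estimates for character sums}\label{sec:chars}
The two lemmas still to be proved are independent of the rest of the
paper.

\subsection{Proof of Lemma \ref{lem:BDH}}
We follow Heath-Brown and Li. Put
$\theta(Y,\chi)=\sum_{p\le Y}\chi(p)\log p$. By orthogonality,
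\[
\sumstar_{\omega\modd q}|\E|^2=\frac1{\varphi(q)}\sum_{\chi\modd q}
\big|\theta(Y_1,\chi)\overline{\theta(Y_2,\chi)}
-1_{\chi=\chi_0}Y_1Y_2\big|^2.
\]
The Prime Number Theorem deals with the principal characters. Replacing
any other $\chi$ by the primitive character inducing it changes $\theta$
by $O(L)$. Since $\sum_{q\le Q,\,r\mid q}1/\varphi(q)\ll L/\varphi(r)$,
the non-principal characters contribute
\[
\ll QL^4+L\sum_{j=1,2}\ \sum_{1<r\le Q}\frac1{\varphi(r)}
\sumstar_{\chi\modd r}|\theta(Y_j,\chi)|^4.
\]
For $r\le R=L^{A+5}$ we use the Siegel--Walfisz theorem. For larger $r$
we apply the large sieve in dyadic ranges to $\theta(Y_j,\chi)^2$. This
is a character sum of length at most $4P^2$, and the squares of its
coefficients have sum $O(P^2L^2)$. The resulting contribution is
$O((Q+P^2/R)P^2L^3)=O(P^4L^{-A})$, as required.

\subsection{Proof of Lemma \ref{lem:values}}
Let $\psi_1,\dots,\psi_n$ be inequivalent characters of the kind
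described, so that $n\ll x^2$. Put $Y_0=Y^{600}\ge x^6$ and write
$\widehat\gamma(\psi)^{600}=\sum_zc(z)\psi(z)$. Then $c$ is supported in
a disc $\mathcal B$ of area $\asymp Y_0$. Since
$c(z)\ll\tau_{600}((z))$, we have $\sum|c(z)|^2\ll Y_0L^{O(1)}$.

For $j\ne k$, the character $\psi_j\overline{\psi_k}$ is periodic on a
square lattice of side at most $x$, and sums to zero over each cell. Its
sum over $\mathcal B$ is therefore $O(xY_0^{1/2})$. The norm of a Gram
matrix is at most its largest absolute row sum, so
\begin{align*}
n\frac{Y_0^2}{R^{1200}}\le\sum_j\Big|\sum_zc(z)\psi_j(z)\Big|^2
&\le\sum_z|c(z)|^2\cdot\max_j\sum_k
\Big|\sum_{z\in\mathcal B}\psi_j(z)\overline{\psi_k(z)}\Big|\\
&\ll Y_0L^{O(1)}\big(Y_0+x^3Y_0^{1/2}\big)\ll Y_0^2L^{O(1)}.
\end{align*}
This proves the lemma, and completes the proof of Theorem \ref{thm:1}.

\end{document}
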